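\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Integrable potentials and sharp asymptotic boundary spectral data]
{Identification of integrable electric potentials under sharp asymptotic conditions on the boundary spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two Dirichlet Schr\"odinger operators on a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, coincide as soon as the differences between their eigenvalues, and between the normal derivatives of their eigenfunctions, tend to zero along a set of indices of upper density one. The potentials need only be integrable with a form-small negative part, which covers all of $L^{n/2}(\Omega,\R)$ when $n\ge 3$. We also obtain a Lipschitz stability estimate. Examples show that neither convergence can be relaxed to boundedness, and that the density cannot be lowered.
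\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the problem}
Let $n\ge2$, and let $\Omega$ be a bounded Lipschitz domain of $\R^n$. We write $\Gamma$ for its boundary, $\sigma$ for the surface measure and $\nu$ for the outward unit normal. Functions on $\Omega$ are always extended by zero to $\R^n$. We denote by $\cQ$ the set of $q\in L^1(\Omega,\R)$ whose negative part $q_-$ satisfies
\begin{equation}\label{Q}
\int_\Omega q_-\abs{u}^2dx\le c_0\norm{\nabla u}_{L^2(\Omega)}^2+c_1\norm{u}_{L^2(\Omega)}^2,\quad u\in H_0^1(\Omega),
\end{equation}
for some $c_0\in[0,1)$ and $c_1\ge0$ depending on $q$. This class contains every integrable function that is bounded from below. It also contains $L^{n/2}(\Omega,\R)$ if $n\ge3$, and $L^p(\Omega,\R)$, $p>1$, if $n=2$. For $q\in\cQ$, the form
\begin{equation}\label{aq}
a_q(u,v)=\int_\Omega(\nabla u\cdot\nabla\overline v+qu\overline v)dx,\quad D(a_q):=\{u\in H_0^1(\Omega),\ \abs{q}^{1/2}u\in L^2(\Omega)\},
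\end{equation}
defines a self-adjoint operator $A_q=-\Delta+q$ with compact resolvent, see Appendix \ref{app}. Given an orthonormal basis $(\phi_k)_{k\ge1}$ of $L^2(\Omega)$ such that $A_q\phi_k=\lambda_k\phi_k$, we define the normal derivative of $\phi_k$ through Green's formula, that is, as the distribution
\begin{equation}\label{psi}
\psi_k:=(-\Delta+q-\lambda_k)\phi_k\quad\text{in }\mathcal D'(\R^n).
\end{equation}
It is supported in $\Gamma$, and it equals $(\partial_\nu\phi_k)d\sigma$ whenever $\phi_k\in W^{2,1}(\Omega)$. We identify $f\in L^2(\Gamma)$ with $f\,d\sigma$, and we agree that any other distribution has infinite $L^2(\Gamma)$-norm.

We ask how accurately, and for how many indices $k$, the boundary spectral data $(\lambda_k,\psi_k)$ must be known in order to identify $q$.

Questions of this kind originate in the one-dimensional results of Ambartsumian \cite{A}, Borg \cite{Bo}, Levinson \cite{L}, and Gel'fand and Levitan \cite{GL}. In higher dimensions, uniqueness from the complete data is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov \cite{No}, and stability to Alessandrini and Sylvester \cite{AS}. Isozaki \cite{I} showed that finitely many pairs may be discarded. Choulli and Stefanov \cite{CS} then allowed errors decaying like a sufficiently large negative power of $k$. In \cite{KKS,S}, the requirement on the data of two bounded potentials was reduced to
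\begin{equation}\label{old}
\lim_{k\to\infty}(\lambda_{1,k}-\lambda_{2,k})=0,\qquad \sum_{k\ge1}\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}^2<\infty .
\end{equation}
Magnetic and Riemannian versions can be found in \cite{Ki,BCFKS}.

For unbounded potentials, P\"aiv\"arinta and Serov \cite{PS} treated complete data and $q\in L^p$, $p>n/2$. Pohjola \cite{P} reached $p=n/2$ for $n\ge3$, and allowed finitely many missing pairs except at the endpoint $(n,p)=(3,3/2)$. The two works closest to ours are \cite{BKMS} and \cite{KS}. In the first one, Bellassoued, Kian, Mannoubi and Soccorsi proved that \eqref{old} implies $q_1=q_2$ when $n\ge3$, $\Gamma$ is $\mathcal C^2$, and the potentials are bounded from below and lie in $L^{\max(2,3n/5)}(\Omega)$. In the second one, under the same assumptions on $\Omega$ and $q_j$ and the summability condition in \eqref{old}, Kian and Soccorsi obtained
\begin{equation}\label{KS}
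\norm{q_1-q_2}_{H^{-1}(\Omega)}\le C\Big(\limsup_{k\to\infty}\abs{\lambda_{1,k}-\lambda_{2,k}}\Big)^{\frac1{n+2}},
\end{equation}
where $C$ depends on {\it a priori} bounds on the potentials. More recently, Choulli \cite{Ch}, and Choulli and Takase \cite{CT} in the magnetic case, proved H\"older stability from the complete data for $L^{n/2}$-potentials whose difference has higher integrability, when $n\ge5$. The case of asymptotic data is left open in \cite{CT}. For Robin boundary conditions, see \cite{CMS1,CMS2,MM}.

\subsection{Main results}
For $j=1,2$, let $q_j\in\cQ$, and let $\{(\lambda_{j,k},\psi_{j,k}),\ k\ge1\}$ be the data attached to an orthonormal eigenbasis $(\phi_{j,k})_{k\ge1}$ of $A_{q_j}$. We take $(\lambda_{1,k})_{k\ge1}$ non-decreasing, while the second basis may be listed in any order. The upper density of $K\subset\N=\{1,2,\ldots\}$ is
$$\overline d(K):=\limsup_{N\to\infty}N^{-1}\#\{k\in K,\ k\le N\},$$
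and the lower density is defined with $\liminf$ instead.

\begin{theorem}\label{t1}
Let $q_1,q_2\in\cQ$. Suppose that there is $K\subset\N$ with $\overline d(K)=1$ such that
\begin{equation}\label{new}
\lim_{K\ni k\to\infty}(\lambda_{1,k}-\lambda_{2,k})=0\quad\text{and}\quad\lim_{K\ni k\to\infty}\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}=0 .
\end{equation}
Then $q_1=q_2$.
\end{theorem}

Compared with \cite[Theorem 1.1]{BKMS}, square summability is replaced by convergence to zero with no rate, and any set of indices of density zero may be ignored. The exponent $\max(2,3n/5)$ drops to $1$ for potentials bounded from below, and to $n/2$ without any lower bound. Lipschitz boundaries and the dimension two are allowed. The endpoint $(n,p)=(3,3/2)$ missing from \cite{P} is included. As far as we are aware, Theorem \ref{t1} is new even for smooth potentials and $K=\N$.

We derive it from a quantitative statement. For $(y,\theta)\in\Omega\times\bS^{n-1}$, the {\it chord} through $(y,\theta)$ is the connected component of $\Omega\cap(y+\R\theta)$ containing $y$. Let $\ell(y,\theta)$ be its length and let $Mf(y,\theta)$ be the mean value of $f$ over it. If $f\in L^1(\Omega)$, then $Mf$ is defined almost everywhere for the uniform probability measure $\mu$ on $\Omega\times\bS^{n-1}$. We also set $\norm{f}_{\dot H^{-1/2}}^2:=\int_{\R^n}\abs{\zeta}^{-1}\abs{\hat f(\zeta)}^2d\zeta$, where $\hat f(\zeta)=\int e^{-ix\cdot\zeta}f(x)dx$.

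\begin{theorem}\label{t2}
Let $q_1,q_2\in\cQ$, let $K\subset\N$ be infinite, and assume that
\begin{equation}\label{ab}
\alpha:=\limsup_{K\ni k\to\infty}\abs{\lambda_{1,k}-\lambda_{2,k}}<\infty,\qquad\beta:=\limsup_{K\ni k\to\infty}\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}<\infty .
\end{equation}
\begin{enumerate}
\item[(i)] If $\alpha=\beta=0$, then $\mu(\{M(q_1-q_2)=0\})\ge\overline d(K)$.
\item[(ii)] If $\overline d(K)=1$, then, with a constant $C$ depending only on $\Omega$,
$$\int_{\Omega\times\bS^{n-1}}\ell\,\big(\abs{M(q_1-q_2)}-\alpha\big)_+\,d\mu\le C\beta .$$
\item[(iii)] If $\overline d(K)=1$ and $\beta=0$, then
$\norm{q_1-q_2}_{\dot H^{-1/2}}\le\alpha\,\norm{\one_\Omega}_{\dot H^{-1/2}}$.
\end{enumerate}
\end{theorem}

Part (iii) turns \eqref{KS} into a Lipschitz estimate in a stronger norm, with no {\it a priori} bound on the potentials. Its constant is attained when $q_1-q_2$ is constant. The same example shows that the first condition in \eqref{new} cannot be relaxed to boundedness. The remaining conditions on the data are sharp as well.

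\begin{theorem}\label{t3}
Let $n\ge2$ and $d\in(0,1)$.
\begin{enumerate}
\item[(i)] There exist a bounded Lipschitz domain $\Omega\subset\R^n$, two distinct potentials $q_1,q_2\in\mathcal C^\infty(\overline\Omega,\R)$ and eigenbases such that
$$\lambda_{1,k}=\lambda_{2,k}\ \text{ for all }k\ge1,\qquad\sup_{k\ge1}\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}<\infty,$$
and such that \eqref{new} holds along a set $K$ of lower density at least $d$.
\item[(ii)] Let $\Omega$ be the unit ball and $q_1=0$. There exist $q_2\in\mathcal C_0^\infty(\Omega,\R)$ with $\mu(\{Mq_2=0\})=d$, and eigenbases, such that \eqref{new} holds along a set $K$ of density $d$. Moreover, $\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}=O(k^{-1/n})$ along the whole sequence.
\end{enumerate}
\end{theorem}

In (i) both spectra are listed in non-decreasing order. In (ii), which gives equality in Theorem \ref{t2}(i), the second spectrum need not be.

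Our proof does not use Isozaki's formula, on which \cite{BKMS,KS} rely, nor any elliptic regularity. We follow a wave packet across a chord, starting and ending outside $\overline\Omega$, and we average over its initial position and velocity. After averaging, the packet behaves like a bounded function. For this reason an $L^1$-potential and a density on $\Gamma$ can both be handled by the Cauchy--Schwarz inequality. The idea of recovering line integrals from fast wave packets is classical, see Rakesh and Symes \cite{RS} and Enss and Weder \cite{EW}. So is the use of coherent states and of the bathtub principle in Lemma \ref{weyl}, which goes back to Berezin and Lieb, see \cite[Chapter 12]{LL}.

\subsection{Outline}
Section \ref{sec-pre} gathers bounds on sums of eigenfunctions and a property of chords. In Section \ref{sec-rep} we relate the chord integrals of $q_1-q_2$ to the differences of the spectral data. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{sec-proof}, and Theorem \ref{t3} in Section \ref{sec-opt}. The construction of $A_q$ is recalled in the Appendix.

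\section{Preliminaries}\label{sec-pre}

We write $\ip{f}{g}=\int_{\R^n}f\overline g\,dx$ and $\ip{f}{g}_\Gamma=\int_\Gamma f\overline g\,d\sigma$, and $\norm{\cdot}$ is the $L^2$-norm. The open unit ball of $\R^n$ is $B$, the diameter of $\Omega$ is $D$, and
\begin{equation}\label{R}
R=R_N:=2\pi\left(\frac N{\abs{\Omega}\abs{B}}\right)^{1/n},\quad N\in\N .
\end{equation}
Unless stated otherwise, $C$ is a positive constant which may depend on $\Omega$ and on the potentials, but not on $k$ or $N$.

\subsection{Potential and kinetic energy of the eigenfunctions}
Let $(\lambda_k^0,\phi_k^0)$ be the eigenpairs of $A_0$, in non-decreasing order. We use two classical facts. The first one is Weyl's law $\lambda_N^0\sim R_N^2$, see \cite[Section XIII.15]{ReSi}. The second one is that the Dirichlet heat kernel is dominated by the free heat kernel, see \cite{Da}. On the diagonal and at time $1/\Lambda$, it gives
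\begin{equation}\label{heat}
\sum_{\lambda_k^0\le\Lambda}\abs{\phi_k^0(x)}^2\le e\left(\frac\Lambda{4\pi}\right)^{n/2},\quad x\in\Omega,\ \Lambda>0 .
\end{equation}
In particular, each $\phi_k^0$ is bounded, hence it belongs to $D(a_q)$ for all $q\in\cQ$.

\begin{lemma}\label{energy}
Let $q\in\cQ$ and let $(\lambda_k,\phi_k)$ be the eigenpairs of $A_q$, in non-decreasing order. Then
\begin{equation}\label{pot}
\sum_{\lambda_k\le\Lambda}\int_\Omega\abs{q}\abs{\phi_k}^2dx\le C\Lambda^{n/2},\quad\Lambda\ge1,
\end{equation}
with $C$ independent of $\Lambda$. Moreover, as $N\to\infty$,
\begin{equation}\label{kin}
\lambda_N\le CR_N^2\quad\text{and}\quad\sum_{k\le N}\norm{\nabla\phi_k}^2\le\Big(\frac n{n+2}+o(1)\Big)NR_N^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $c:=(1-c_0)/(1+c_0)$. Since $1-c=(1+c)c_0$, \eqref{Q} yields
\begin{equation}\label{coer}
a_q(u,u)+2c_1\norm{u}^2\ge c\Big(\norm{\nabla u}^2+\int_\Omega\abs{q}\abs{u}^2dx\Big),\quad u\in D(a_q).
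\end{equation}
Let $\Pi$ be the spectral projection of $A_0$ for the interval $[0,\Lambda']$, where $\Lambda':=(\Lambda+2c_1)/c$. For $\lambda_k\le\Lambda$, set $v_k:=\Pi\phi_k$ and $h_k:=\phi_k-v_k$. Both lie in $D(a_q)$. They are orthogonal, and so are their gradients. Thus the identity $a_q(\phi_k,h_k)=\lambda_k\ip{\phi_k}{h_k}$ reads
$$a_q(h_k,h_k)-\lambda_k\norm{h_k}^2=-\int_\Omega qv_k\overline{h_k}\,dx .$$
As $\norm{\nabla h_k}^2\ge\Lambda'\norm{h_k}^2$, the left-hand side is at least $c\int_\Omega\abs{q}\abs{h_k}^2dx$ by \eqref{coer}. The Cauchy--Schwarz inequality then gives $\norm{\abs{q}^{1/2}h_k}\le c^{-1}\norm{\abs{q}^{1/2}v_k}$, whence
$$\norm{\abs{q}^{1/2}\phi_k}\le(1+c^{-1})\norm{\abs{q}^{1/2}v_k}.$$
Now $v_k(x)$ is the scalar product of $\phi_k$ with $\sum_{\lambda_l^0\le\Lambda'}\overline{\phi_l^0(x)}\phi_l^0$. By Bessel's inequality and \eqref{heat}, we get $\sum_k\abs{v_k(x)}^2\le C\Lambda^{n/2}$ for all $x\in\Omega$. Since $q\in L^1(\Omega)$, \eqref{pot} follows.

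Next, the variational principle for sums of eigenvalues, \eqref{heat} and Weyl's law give
\begin{equation}\label{sum}
\sum_{k\le N}\lambda_k\le\sum_{k\le N}a_q(\phi_k^0,\phi_k^0)\le\sum_{k\le N}\lambda_k^0+CN=\Big(\frac n{n+2}+o(1)\Big)NR_N^2 .
\end{equation}
We have $\lambda_k\ge-2c_1$ for all $k$, so that $N\lambda_N\le\sum_{k\le2N}\lambda_k+2c_1N\le CNR_N^2$. Therefore $\sum_{k\le N}\int_\Omega\abs{q}\abs{\phi_k}^2dx\le CN$ by \eqref{pot}. The last claim follows from this, \eqref{sum} and the identity $\norm{\nabla\phi_k}^2=\lambda_k-\int_\Omega q\abs{\phi_k}^2dx$.
\end{proof}

\subsection{Chords of a Lipschitz domain}
We denote points of $\R^{2n}$ by $z=(y,\xi)$ and put
$$Z:=\Omega\times(B\setminus\{0\}),\qquad dP:=\frac{dy\,d\xi}{\abs{\Omega}\abs{B}}\ \text{ on }\R^{2n},$$
so that $P(Z)=1$. The map $z\mapsto(y,\xi/\abs{\xi})$ sends $P_{|Z}$ to $\mu$, and we use it to regard $\ell$ and $Mf$ as functions on $Z$. For $z\in Z$, let $J_z=(s_-(z),s_+(z))$ be the component of $\{s\in\R,\ y+s\xi\in\Omega\}$ containing $0$. Then
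\begin{equation}\label{chord}
\abs{J_z}=\frac{\ell(z)}{\abs{\xi}},\qquad\int_{J_z}f(y+s\xi)ds=\abs{J_z}\,Mf(z).
\end{equation}
For $\gamma\in(0,1)$ we set $J_z^\gamma:=[s_-(z)-\gamma,s_+(z)+\gamma]$ and
$$Z_\gamma:=\big\{z\in Z,\ \abs{\xi}\ge\gamma\ \text{ and }\ y+s\xi\notin\overline\Omega\ \text{ for all }s\in J_z^\gamma\setminus\overline{J_z}\big\}.$$
The functions $s_\pm$ are semicontinuous, so $Z_\gamma$ is a Borel set.

\begin{lemma}\label{geom}
We have $\lim_{\gamma\to0}P(Z_\gamma)=1$.
\end{lemma}

\begin{proof}
Cover $\Gamma$ by finitely many charts in which $\Omega$ is the subgraph of a Lipschitz function. Given $\theta\in\bS^{n-1}$, let $\Gamma_\theta$ be the set of points of $\Gamma$ where one of these functions is not differentiable or where $\theta\cdot\nu=0$. By Rademacher's theorem and the area formula, the orthogonal projection of $\Gamma_\theta$ onto $\theta^\perp$ has measure at most $\int_{\Gamma_\theta}\abs{\theta\cdot\nu}d\sigma=0$. So almost every line parallel to $\theta$ misses $\Gamma_\theta$. If $x\in\Gamma\setminus\Gamma_\theta$ and $t\neq0$ is small, then $x+t\theta$ lies in $\Omega$ for one sign of $t$ and outside $\overline\Omega$ for the other. Hence almost every $z\in Z$ belongs to some $Z_\gamma$, and these sets increase as $\gamma$ decreases.
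\end{proof}

\section{An asymptotic representation formula}\label{sec-Isozaki}\label{sec-rep}

In this section $q_1,q_2\in\cQ$, the set $K$ is infinite, and \eqref{ab} holds. All limits are taken as $N\to\infty$, and $N$ is assumed to be large.

\subsection{Test functions}
Fix a real $\chi\in\mathcal C_0^\infty(B)$ with $\norm{\chi}=1$, and put $\chi_\epsilon:=\epsilon^{-n/2}\chi(\cdot/\epsilon)$. Let $\epsilon=\epsilon_N\in(0,1)$ be any sequence such that
\begin{equation}\label{eps}
\epsilon_N\to0,\qquad\epsilon_N^2R_N\to\infty .
\end{equation}
For $z=(y,\xi)\in\R^{2n}$ and $s\in\R$, we consider the wave packet
$$u_z(s,x):=\chi_\epsilon(x-y-s\xi)\,e^{iR(\xi\cdot x-s\abs{\xi}^2/2)},\quad x\in\R^n,$$
which is supported within distance $\epsilon$ of $y+s\xi$. Let $L:=2iR\partial_s+\Delta$. A direct computation shows that $Lu_z$ is obtained from $u_z$ by replacing $\chi_\epsilon$ with $\Delta\chi_\epsilon$. Thus
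\begin{equation}\label{Lu}
\norm{u_z(s)}=1,\qquad\norm{Lu_z(s)}=\epsilon^{-2}\norm{\Delta\chi}.
\end{equation}
Integrating first in $y$, we find that
\begin{equation}\label{avg}
\int_Z\abs{u_z(s,x)}^2dP\le\abs{\Omega}^{-1},\quad s\in\R,\ x\in\R^n .
\end{equation}
Further, Plancherel's formula in $\xi$ and \eqref{R} give
\begin{equation}\label{res}
\int_{\R^{2n}}\ip{f}{u_z(0)}\ip{u_z(0)}{g}\,dP=\frac1N\ip{f}{g},\quad f,g\in L^2(\R^n).
\end{equation}
We introduce the coefficients
$$b_k(z,s):=e^{-is\lambda_{1,k}/(2R)}\ip{u_z(0)}{\phi_{1,k}} .$$
By Bessel's inequality and \eqref{res}, they satisfy, for every $s\in\R$,
\begin{equation}\label{orth}
\sum_{k\ge1}\abs{b_k(z,s)}^2\le1,\qquad\int_{\R^{2n}}b_k(z,s)\overline{b_l(z,s)}\,dP=\frac{\delta_{kl}}N .
\end{equation}

\begin{lemma}\label{weyl}
The function $\rho_N^*(z):=\sum_{k\le N}\abs{b_k(z,0)}^2$ converges to $\one_Z$ in $L^1(\R^{2n},P)$.
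\end{lemma}

\begin{proof}
By \eqref{orth}, we have $0\le\rho_N^*\le1$ and $\int\rho_N^*dP=1$. Plancherel's formula and the identity $\int\chi_\epsilon\nabla\chi_\epsilon=0$ yield
$$\int_{\R^{2n}}\abs{\xi}^2\abs{b_k}^2dP=\frac1{NR^2}\iint\big|\nabla_x\big(\chi_\epsilon(x-y)\phi_{1,k}(x)\big)\big|^2dx\,dy=\frac{\norm{\nabla\phi_{1,k}}^2+\epsilon^{-2}\norm{\nabla\chi}^2}{NR^2}.$$
Hence $\int(\abs{\xi}^2-1)\rho_N^*dP\le-\frac2{n+2}+o(1)$, by \eqref{kin} and \eqref{eps}. Let $\Omega_\epsilon$ be the $\epsilon$-neighborhood of $\Omega$. Since $\abs{\Omega_\epsilon}\to\abs{\Omega}$, we have $\int_{\Omega_\epsilon\times B}(\abs{\xi}^2-1)dP=-\frac2{n+2}+o(1)$. Subtracting, we obtain
$$\int_{\R^{2n}}(\abs{\xi}^2-1)(\rho_N^*-\one_{\Omega_\epsilon\times B})\,dP\le o(1).$$
The integrand is non-negative, because $0\le\rho_N^*\le1$ and $\rho_N^*=0$ for $y\notin\Omega_\epsilon$. Therefore $\rho_N^*\to1$ in measure on $Z$, and so in $L^1(Z,P)$. As $\int\rho_N^*dP=1=P(Z)$, the integral of $\rho_N^*$ over $\R^{2n}\setminus Z$ tends to zero.
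\end{proof}

\subsection{Probing the eigenfunctions with $u_z$}
Put $I_N:=\{k\in K,\ \sqrt N<k\le N\}$. Let $\alpha_N$ and $\beta_N$ be the suprema of $\abs{\lambda_{1,k}-\lambda_{2,k}}$ and of $\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}$ over $\{k\in K,\ k>\sqrt N\}$, so that $\alpha_N\to\alpha$ and $\beta_N\to\beta$. We define
\begin{align*}
U_j&:=\sum_{k\in I_N}b_k\phi_{j,k},& W&:=U_1-U_2,\\
F&:=\sum_{k\in I_N}b_k(\lambda_{1,k}-\lambda_{2,k})\phi_{2,k},& G&:=\sum_{k\in I_N}b_k(\psi_{1,k}-\psi_{2,k}).
\end{align*}
These functions of $x$ depend on $(z,s)$ through $b_k$. We omit these variables and write $u$ for $u_z(s)$. We also set
$$\rho_N(z):=\sum_{k\in I_N}\abs{b_k(z,0)}^2\le\rho_N^*(z),\qquad\vartheta_N:=\Big(\frac1N\sum_{k\in I_N}\norm{\phi_{1,k}-\phi_{2,k}}^2\Big)^{1/2}\le2 .$$
Then
\begin{equation}\label{triv}
\norm{U_j}\le1,\qquad\norm{F}\le\alpha_N,\qquad\ip{U_1}{u}_{|s=0}=\rho_N .
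\end{equation}
By \eqref{psi}, we have $LW=q_1U_1-q_2U_2-F-G\,d\sigma$ in $\mathcal D'(\R^n)$, and $LU_1=q_1U_1$ in $\mathcal D'(\Omega)$. Testing against $u$, we get
\begin{equation}\label{dW}
2iR\,\partial_s\ip{W}{u}=\ip{q_1U_1}{u}-\ip{q_2U_2}{u}-\ip{F}{u}-\ip{G}{u}_\Gamma-\ip{W}{Lu}
\end{equation}
for all $(z,s)$, and
\begin{equation}\label{dU}
2iR\,\partial_s\ip{U_1}{u}=\ip{q_1U_1}{u}-\ip{U_1}{Lu}\quad\text{whenever }\operatorname{supp}u_z(s)\subset\Omega .
\end{equation}

To estimate the right-hand sides we use the weighted norms
$$\norm{V}_{(j)}:=\Big(\int_\Omega\frac{\abs{V}^2}{1+\abs{q_j}}\,dx\Big)^{1/2},\quad j=1,2 .$$
Notice that $\norm{q_j}_{(j)}<\infty$, that $\mathcal C_0^\infty(\Omega)$ is dense in the corresponding weighted $L^2$-space, and that $\norm{V}_{L^1(\Omega)}\le C\norm{V}_{(j)}$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{mean}
For all $s\in\R$ and all $V$ with $\norm{V}_{(j)}<\infty$, we have
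$$\int_Z\abs{\ip{VU_j}{u}}dP\le C\norm{V}_{(j)},\qquad\int_Z\abs{\ip{G}{u}_\Gamma}dP\le\Big(\frac{\sigma(\Gamma)}{\abs{\Omega}}\Big)^{1/2}\beta_N,\qquad\int_Z\norm{W}dP\le\vartheta_N,$$
where $C$ is independent of $s$, $V$, $\epsilon$ and $N$.
\end{lemma}

\begin{proof}
For any complex numbers $f_k$, \eqref{orth} gives
\begin{equation}\label{pt}
\int_Z\Big|\sum_{k\in I_N}b_k(z,s)f_k\Big|^2dP\le\frac1N\sum_{k\in I_N}\abs{f_k}^2 .
\end{equation}
If $k\in I_N$, then $\lambda_{j,k}\le\lambda_{1,N}+\alpha_N\le CR^2$ by \eqref{kin}. Taking $f_k=\phi_{j,k}(x)$ in \eqref{pt} and using \eqref{pot}, we thus obtain $\int_Z\int_\Omega(1+\abs{q_j})\abs{U_j}^2dx\,dP\le C$. On the other hand, \eqref{avg} gives
$$\int_Z\int_\Omega\frac{\abs{V}^2\abs{u}^2}{1+\abs{q_j}}\,dx\,dP\le\abs{\Omega}^{-1}\norm{V}_{(j)}^2 .$$
The first estimate follows from the Cauchy--Schwarz inequality on $Z\times\Omega$. In the same way, \eqref{pt} and \eqref{avg} yield $\int_Z\norm{G}_{L^2(\Gamma)}^2dP\le\beta_N^2$, $\int_Z\norm{u}_{L^2(\Gamma)}^2dP\le\sigma(\Gamma)/\abs{\Omega}$ and $\int_Z\norm{W}^2dP\le\vartheta_N^2$, which imply the other two.
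\end{proof}

A first consequence is that the two families of eigenfunctions are close on average.

\begin{lemma}\label{close}
We have $\vartheta_N\to0$.
\end{lemma}

\begin{proof}
Since $\vartheta_N$ does not depend on $\epsilon$, we may take $\epsilon=R^{-1/4}$. By \eqref{dW}, \eqref{Lu}, \eqref{triv} and Lemma \ref{mean},
$$\int_Z\abs{\partial_s\ip{W}{u}}dP\le CR^{-1/2},\quad s\in\R .$$
Let $\gamma\in(0,1)$. If $z\in Z$ and $\abs{\xi}\ge\gamma$, then $u$ vanishes in $\Omega$ at $s=(D+1)/\gamma$, and so $\ip{W}{u}=0$ there. For the other $z$ we use $\abs{\ip{W}{u}}\le2$. Therefore $\Theta(z):=\ip{W}{u}_{|s=0}$ satisfies
$$\int_Z\abs{\Theta}dP\le C\gamma^{-1}R^{-1/2}+2\gamma^n .$$
As $\gamma$ is arbitrary, $\int_Z\abs{\Theta}dP\to0$. Next, we have $\Theta=\sum_{k\in I_N}\ip{\phi_{1,k}-\phi_{2,k}}{u_z(0)}\ip{u_z(0)}{\phi_{1,k}}$. The Cauchy--Schwarz inequality, \eqref{res} and Lemma \ref{weyl} give
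$$\int_{\R^{2n}\setminus Z}\abs{\Theta}dP\le\vartheta_N\Big(\int_{\R^{2n}\setminus Z}\rho_N^*dP\Big)^{1/2}\to0 .$$
It remains to observe that, by \eqref{res} again,
$$\operatorname{Re}\int_{\R^{2n}}\Theta\,dP=\frac1N\sum_{k\in I_N}\operatorname{Re}\ip{\phi_{1,k}-\phi_{2,k}}{\phi_{1,k}}=\frac{\vartheta_N^2}2 .$$
\end{proof}

\subsection{The asymptotic formula}
From now on we take $\epsilon_N:=(\vartheta_N+R_N^{-1})^{1/4}$. By Lemma \ref{close}, this choice fulfills \eqref{eps}, and $\epsilon_N^{-2}\vartheta_N\to0$.

Let $Z_{\gamma,N}$ be the set of $z\in Z_\gamma$ such that $\operatorname{dist}(y+s\xi,\Omega)>\epsilon_N$ at both endpoints $s$ of $J_z^\gamma$. Each $z\in Z_\gamma$ lies in $Z_{\gamma,N}$ for all large $N$, hence
\begin{equation}\label{ZN}
P(Z_\gamma\setminus Z_{\gamma,N})\to0 .
\end{equation}

\begin{proposition}\label{rep}
Let $\gamma\in(0,1)$ and $q:=q_1-q_2$. Then, for almost every $z\in Z_{\gamma,N}$,
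\begin{equation}\label{formula}
\rho_N(z)\int_{J_z}q(y+s\xi)ds=\int_{J_z}\ip{F}{u}ds+\int_{J_z^\gamma}\ip{G}{u}_\Gamma ds+r_N(z),
\end{equation}
where $\int_{Z_{\gamma,N}}\abs{r_N}dP\to0$.
\end{proposition}

\begin{proof}
Put $S:=D/\gamma+1$, so that $J_z^\gamma\subset[-S,S]$ for $z\in Z_\gamma$. Fix $\eta>0$, pick $p_j\in\mathcal C_0^\infty(\Omega)$ with $\norm{q_j-p_j}_{(j)}\le\eta$, and set $p:=p_1-p_2$. For two sequences of functions of $z$, we write $f_N\simeq g_N$ if
$$\limsup_{N\to\infty}\int_{Z_{\gamma,N}}\abs{f_N-g_N}dP\le C\eta,$$
where $C$ may depend on $\gamma$ but not on $\eta$. Since $r_N$ is independent of $\eta$, it is enough to prove that $r_N\simeq0$. We proceed in three steps.

\smallskip
\noindent{\it Step 1: Integration across the chord.} For $z\in Z_{\gamma,N}$, the function $\ip{W}{u}$ vanishes at both endpoints of $J_z^\gamma$. So the right-hand side of \eqref{dW} has zero integral over $J_z^\gamma$. We split
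$$q_1U_1-q_2U_2=pU_1+p_2W+(q_1-p_1)U_1-(q_2-p_2)U_2 .$$
By Lemma \ref{mean} and \eqref{Lu} we have, uniformly in $s$,
$$\int_Z\abs{\ip{(q_j-p_j)U_j}{u}}dP\le C\eta,\qquad\int_Z\big(\abs{\ip{p_2W}{u}}+\abs{\ip{W}{Lu}}\big)dP\le(\norm{p_2}_{L^\infty}+C\epsilon^{-2})\vartheta_N\to0 .$$
Moreover, if $z\in Z_\gamma$ and $s\in J_z^\gamma\setminus\overline{J_z}$ are fixed, then $y+s\xi\notin\overline\Omega$, hence $\ip{F}{u}=0$ for large $N$. As $\abs{\ip{F}{u}}\le\alpha_N$, these values of $s$ make a negligible contribution to the integral of $\ip{F}{u}$, by dominated convergence. Consequently,
\begin{equation}\label{s1}
\int_{J_z^\gamma}\ip{pU_1}{u}ds\simeq\int_{J_z}\ip{F}{u}ds+\int_{J_z^\gamma}\ip{G}{u}_\Gamma ds .
\end{equation}

\smallskip
\noindent{\it Step 2: Propagation inside $\Omega$.} We claim that
\begin{equation}\label{s2}
\int_{Z_\gamma}\int_{J_z}\abs{\ip{U_1}{u}-\rho_N(z)}\,ds\,dP\to0 .
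\end{equation}
For $s\in J_z$, the segment $[y,y+s\xi]$ is a compact subset of $\Omega$. So the set of pairs $(z,s)$ for which its distance to $\Gamma$ is at most $\epsilon$ has measure tending to zero. On this set the integrand is at most $2$. For the other pairs, \eqref{dU} holds between $0$ and $s$. In view of \eqref{Lu} and \eqref{triv}, the integrand is then at most
$$\frac1{2R}\int_{-S}^S\big(\abs{\ip{q_1U_1}{u}}+C\epsilon^{-2}\big)ds' .$$
By Lemma \ref{mean}, the integral of this quantity over $Z\times[-S,S]$ is $O(\epsilon^{-2}R^{-1})$. This proves \eqref{s2}.

\smallskip
\noindent{\it Step 3: End of the proof.} We have
$\abs{\ip{pU_1}{u}-p(y+s\xi)\ip{U_1}{u}}\le\epsilon\norm{\nabla p}_{L^\infty}$, and $p(y+s\xi)=0$ for $z\in Z_\gamma$ and $s\in J_z^\gamma\setminus J_z$. Together with \eqref{s2}, this gives
$$\int_{J_z^\gamma}\ip{pU_1}{u}ds\simeq\rho_N(z)\int_{J_z}p(y+s\xi)ds .$$
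We may replace $p$ by $q$ on the right-hand side, because $\rho_N\le1$ and
$$\int_Z\int_{-S}^S\abs{q-p}(y+s\xi)\,ds\,dP\le2S\abs{\Omega}^{-1}\norm{q-p}_{L^1(\Omega)}\le C\eta .$$
Comparing with \eqref{s1}, we get $r_N\simeq0$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{sec-proof}

Theorem \ref{t1} is the case $\alpha=0$ of Theorem \ref{t2}(iii), so we only have to prove Theorem \ref{t2}. We keep the notation of Section \ref{sec-rep}, with $q=q_1-q_2$. Since $\ell(z)\le\abs{J_z}$, it follows from \eqref{chord}, \eqref{triv} and \eqref{formula} that
$$\ell\,(\rho_N\abs{Mq}-\alpha_N)_+\le\int_{J_z^\gamma}\abs{\ip{G}{u}_\Gamma}ds+\abs{r_N}\quad\text{a.e. on }Z_{\gamma,N}.$$
Fix $r\in(0,1)$. If $\abs{\xi}\ge r$, then $J_z^\gamma\subset[-D/r-1,D/r+1]$, whatever the value of $\gamma$. We integrate over $Z_{\gamma,N}\cap\{\abs{\xi}\ge r\}$ and apply Lemma \ref{mean} and Proposition \ref{rep}. On the rest of $Z$ we use the bound
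$$\ell\,(\rho_N\abs{Mq}-\alpha_N)_+\le\int_{-D}^D\abs{q(y+t\xi/\abs{\xi})}dt .$$
Its right-hand side is a fixed function in $L^1(Z,P)$. By \eqref{ZN} and Lemma \ref{geom}, its integral over $Z\setminus Z_{\gamma,N}$ tends to zero when $N\to\infty$ and then $\gamma\to0$. Since $\alpha_N\to\alpha$, we arrive at
\begin{equation}\label{master}
\limsup_{N\to\infty}\int_{Z\cap\{\abs{\xi}\ge r\}}\ell\,(\rho_N\abs{Mq}-\alpha)_+\,dP\le2\Big(\frac Dr+1\Big)\Big(\frac{\sigma(\Gamma)}{\abs{\Omega}}\Big)^{1/2}\beta .
\end{equation}
On the other hand, $\int_{\R^{2n}}\rho_NdP=\#I_N/N$ by \eqref{orth}, and $\int_{\R^{2n}\setminus Z}\rho_NdP\to0$ by Lemma \ref{weyl}. Hence
\begin{equation}\label{dens}
\limsup_{N\to\infty}\int_Z\rho_N\,dP=\overline d(K).
\end{equation}

If $\alpha=\beta=0$, then \eqref{master}, which holds for every $r$, shows that $\rho_N\to0$ in measure on $\{z\in Z,\ Mq(z)\neq0\}$. As $0\le\rho_N\le1$, statement (i) follows from \eqref{dens}.

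If $\overline d(K)=1$, then by \eqref{dens} a subsequence of $(\rho_N)$ converges to $1$ almost everywhere on $Z$. Statement (ii) follows from Fatou's lemma and \eqref{master} with $r=1/2$, since the integral over $Z\cap\{\abs{\xi}\ge1/2\}$ of a function of $(y,\xi/\abs{\xi})$ is $1-2^{-n}$ times its $\mu$-integral.

Finally, assume that $\overline d(K)=1$ and $\beta=0$. Then $\abs{Mq}\le\alpha$ holds $\mu$-almost everywhere, by (ii). For $f\in L^1(\R^n)$, put $X_\theta f(x):=\int_\R f(x+t\theta)dt$, $x\in\theta^\perp$. Summing over the chords contained in a line, we get from Fubini's theorem that
\begin{equation}\label{X}
\abs{X_\theta q(x)}\le\alpha\,X_\theta\one_\Omega(x)\quad\text{for a.e. }\theta\in\bS^{n-1}\text{ and a.e. }x\in\theta^\perp .
\end{equation}
The Fourier transform of $X_\theta f$ is the restriction of $\hat f$ to $\theta^\perp$. As $n\ge2$, Plancherel's formula and polar coordinates give
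$$\int_{\bS^{n-1}}\norm{X_\theta f}_{L^2(\theta^\perp)}^2d\theta=(2\pi)^{1-n}\int_{\bS^{n-1}}\int_{\theta^\perp}\abs{\hat f}^2d\zeta\,d\theta=(2\pi)^{1-n}\abs{\bS^{n-2}}\,\norm{f}_{\dot H^{-1/2}}^2 ,$$
with $\abs{\bS^0}=2$. This is finite for $f=\one_\Omega$, and (iii) follows from \eqref{X}. \qed

\section{Proof of Theorem \ref{t3}}\label{sec-opt}

Both examples use Rellich's identity \cite{Re}, which also underlies \cite[Proposition 2.2]{BKMS}. If $w\in\mathcal C^2(\overline\Omega,\R)$ vanishes on $\Gamma$, $\lambda\in\R$, and $X$ is a smooth vector field, then the divergence theorem gives
\begin{equation}\label{rellich}
\int_\Gamma X\cdot\nu\,\abs{\partial_\nu w}^2d\sigma=\int_\Omega\Big(2(\Delta w+\lambda w)X\cdot\nabla w+2\sum_{i,j}\partial_iX_j\,\partial_iw\,\partial_jw+(\nabla\cdot X)(\lambda w^2-\abs{\nabla w}^2)\Big)dx .
\end{equation}

\subsection{A one-dimensional gap estimate}

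\begin{lemma}\label{gap}
Let $V\in\mathcal C^1([-t_0,t_0],\R)$ be even, with $V(0)=0$. Assume that $V(t)\ge\Lambda t^2$ and $tV'(t)\ge aV(t)$ on $[0,t_0]$, for some $\Lambda,a>0$. Let $E_e$ and $E_o$ be Dirichlet eigenvalues of $-\partial_t^2+V$ on $(-t_0,t_0)$, with an even and an odd eigenfunction respectively. Then $\abs{E_e-E_o}\ge c\sqrt\Lambda$, where $c>0$ depends only on $a$.
\end{lemma}

\begin{proof}
All integrals are over $(0,t_0)$. Let $v$ be a real eigenfunction, even or odd, with eigenvalue $E$ and $\int v^2=1$. Then $E=\int(v'^2+Vv^2)$, so $\int t^2v^2\le E/\Lambda$. From $1=-2\int tvv'$ we deduce that
\begin{equation}\label{E}
\Lambda\le4E^2 .
\end{equation}
The function $e:=v'^2+(E-V)v^2$ satisfies $e'=-V'v^2\le0$ and $e(t_0)\ge0$. Thus $0\le e\le e(0)$ on $[0,t_0]$. Moreover,
$$\int e=2\int v'^2\qquad\text{and}\qquad\int e=t_0e(t_0)+\int tV'v^2\ge a\int Vv^2 ,$$
whence $\int e\ge a'E$ with $a':=(1/2+1/a)^{-1}$. An integration by parts gives $\int t^2v'^2=1+\int t^2(E-V)v^2$. Therefore $\int t^2e\le1+2E^2/\Lambda\le6E^2/\Lambda$, by \eqref{E}. For every $r>0$, it follows that
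$$a'E\le\int e\le r\,e(0)+\frac{6E^2}{\Lambda r^2}.$$
Choosing $r^2=12E/(a'\Lambda)$, we get $e(0)\ge c'\sqrt{\Lambda E}$, where $c'>0$ depends only on $a$.

We apply this to the even eigenfunction $v_e$, for which $e(0)=E_ev_e(0)^2$, and to the odd one $v_o$, for which $e(0)=v_o'(0)^2$. Green's formula reads $(E_o-E_e)\int v_ev_o=v_e(0)v_o'(0)$, hence
$$\abs{E_e-E_o}\ge\abs{v_e(0)v_o'(0)}\ge c'\sqrt\Lambda\,(E_o/E_e)^{1/4}.$$
This settles the case $E_o\ge E_e/2$. Otherwise, $E_e-E_o\ge E_e/2\ge\sqrt\Lambda/4$ by \eqref{E}.
\end{proof}

\subsection{Proof of (i)}
The two potentials will be mirror images of each other, on a domain where the variables separate in spheroidal coordinates.

\smallskip
\noindent{\it Step 1: The domain and the potentials.} Let $\delta\in(0,1/10)$, $t_0:=\pi/2-\delta$ and $Q:=(-t_0,t_0)\times(\delta,2\delta)$. The map
$$(t,s)\mapsto x_1+i\varrho:=\sin(t+is)=\sin t\cosh s+i\cos t\sinh s$$
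is conformal and injective near $\overline Q$, with Jacobian $m:=\cosh^2s-\sin^2t=\sinh^2s+\cos^2t$. Let $\omega$ be the image of $Q$; its closure lies in $\{\varrho>0\}$. We take $\Omega:=\omega$ if $n=2$, and $\Omega:=\{(x_1,x'),\ (x_1,\abs{x'})\in\omega\}$ if $n\ge3$. This is a Lipschitz domain. It is invariant under the reflection $\mathcal R:x_1\mapsto-x_1$, which corresponds to $t\mapsto-t$. Considering only the part where $\abs{t}<1$, we see that
\begin{equation}\label{vol}
\abs{\Omega}\ge C_n^{-1}\delta^{n-1}.
\end{equation}
Here and below $C_n$ depends only on $n$, whereas $C$ may depend on $\delta$ and on the potentials.

Pick an odd real $g\in\mathcal C_0^\infty(-t_0,t_0)$, not identically zero and vanishing for $\abs{t}\le\pi/2-2\delta$. Put
$$q_1:=g(t)/m,\qquad q_2:=-q_1=q_1\circ\mathcal R .$$
Then $q_1\ne q_2$, and $A_{q_1}$ and $A_{q_2}$ are unitarily equivalent.

\smallskip
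\noindent{\it Step 2: Separation of variables.} If $n\ge3$, let $Y$ run over a real orthonormal basis of spherical harmonics on $\bS^{n-2}$. Let $l$ be the degree of $Y$, and set $\kappa:=(l+\frac{n-3}2)^2-\frac14\ge l^2-\frac14$. If $n=2$, take $Y=1$ and $l=\kappa=0$. The eigenspace of $A_{q_1}$ for an eigenvalue $\lambda$ is spanned by functions $\varrho^{1-n/2}\Phi(t,s)Y$, whose squared norm is $\int_Q\abs{\Phi}^2m\,dt\,ds$. Since $m/\varrho^2=\tan^2t+\coth^2s$, the eigenvalue equation becomes $(H+g+H')\Phi=0$, where
$$H:=-\partial_t^2+V,\quad V:=\lambda\sin^2t+\kappa\tan^2t,\qquad H':=-\partial_s^2-\lambda\cosh^2s+\kappa\coth^2s ,$$
with Dirichlet conditions on $\partial Q$. Its solutions are spanned by real products $h(t)f(s)$ such that
\begin{equation}\label{sep}
(H+g)h=Eh,\qquad H'f=-Ef
\end{equation}
for some $E\in\R$. One-dimensional Dirichlet eigenvalues are simple. So two non-proportional products have orthogonal factors in both variables, and they are orthogonal for the weight $m=\cosh^2s-\sin^2t$. We may therefore choose an orthonormal eigenbasis of the form $\phi_{1,k}=\varrho^{1-n/2}h(t)f(s)Y$. These functions are smooth on $\overline\Omega$.

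\smallskip
\noindent{\it Step 3: The differences of the normal derivatives are bounded.} We take $\phi_{2,k}:=\pm\phi_{1,k}\circ\mathcal R$, with signs to be chosen, so that $\lambda_{2,k}=\lambda_{1,k}=:\lambda$. Finitely many indices do not matter, so we assume that $\lambda$ is large. On $[0,t_0]$, each of the functions $\sin^2t$, $\tan^2t$, $t(\sin^2t)'$ and $t(\tan^2t)'$ lies between two positive multiples of $t^2$. Hence $V$ and $tV'$ are both comparable to $(\lambda+\abs{\kappa})t^2$, uniformly in $\kappa\ge-1/4$. By Lemma \ref{gap}, the even and odd parts of the spectrum of $H$ are at distance at least $\sqrt\lambda/C$ from each other. So $E$ is at distance at least $\sqrt\lambda/(2C)$ from one of them.

Put $\eta_k:=\norm{gh}/\norm{h}\le\norm{g}_{L^\infty}$. Since $H$ preserves parity and $(H-E)h=-gh$, either the even or the odd part of $h$ has norm at most $C\eta_k\lambda^{-1/2}\norm{h}$. We can thus choose the sign in such a way that $w:=\phi_{1,k}-\phi_{2,k}$ satisfies $\norm{w}\le C\eta_k\lambda^{-1/2}$. Further,
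$$\norm{\Delta w+\lambda w}=\norm{q_1\phi_{1,k}-q_2\phi_{2,k}}\le C\eta_k,\qquad\norm{\nabla w}^2\le\lambda\norm{w}^2+\norm{w}\norm{\Delta w+\lambda w}\le C\eta_k^2 .$$
As $\Gamma$ is Lipschitz, there is a smooth vector field $X$ with $X\cdot\nu\ge1$ a.e. on $\Gamma$, see \cite[Lemma 1.5.1.9]{Gr}. Then \eqref{rellich} yields
\begin{equation}\label{eta}
\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}\le C\eta_k\le C .
\end{equation}

\smallskip
\noindent{\it Step 4: Most of these differences tend to zero.} Let $j$ and $j'$ be the ranks of the eigenvalues $E$ and $-E$ in \eqref{sep}. We have $V\ge0$, $2t_0<\pi$, $\cosh^2(2\delta)\le1+5\delta^2$ and $\coth(2\delta)\ge1/(2\delta)$. So the min-max principle gives
\begin{equation}\label{mm}
j^2-C\le E\le(1+5\delta^2)\lambda-\Big(\frac{\pi j'}\delta\Big)^2-\frac{l^2}{4\delta^2}+C .
\end{equation}
Let $K$ be the set of indices for which $j'\ge2\delta^2\sqrt\lambda$. For $k\in K$ we have $E\le(1-34\delta^2)\lambda+C$. On the set $\{\abs{t}\ge\pi/2-3\delta\}$ we have $V+g\ge(1-9\delta^2)\lambda-C$. Let $\zeta$ be a smooth real function supported in this set and equal to $1$ on the support of $g$. The identity
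$$\int\big(\abs{(\zeta h)'}^2+(V+g-E)\zeta^2h^2\big)dt=\int\zeta'^2h^2dt$$
shows that $(25\delta^2\lambda-C)\norm{\zeta h}^2\le C\norm{h}^2$. Thus $\eta_k\to0$ along $K$, and \eqref{new} follows from \eqref{eta}.

It remains to count. The sum of the $j$-th eigenvalue of $H+g$ and the $j'$-th eigenvalue of $H'$ is strictly decreasing in $\lambda$, because $\sin^2t\le1<\cosh^2\delta\le\cosh^2s$. Hence the triple $(Y,j,j')$ determines $k$. If $k\notin K$ and $\lambda\le T^2$ with $T$ large, then $j'\le2\delta^2T$, while \eqref{mm} gives $j\le2T$ and $l\le3\delta T$. There are at most $C_n(\delta T)^{n-2}$ such harmonics $Y$, hence at most $C_n\delta^nT^n$ such indices. By \eqref{vol} and Weyl's law, which is unaffected by the bounded potential $q_1$, we get $\overline d(\N\setminus K)\le C_n\delta$. Taking $\delta$ small enough completes the proof of (i). \qed

\subsection{Proof of (ii)}
Let $\Omega=B$ and put $\Psi(r):=\int_r^1b^{n-2}\sqrt{1-b^2}\,db$. Choose $r\in(0,1)$ such that $\Psi(r)=d\,\Psi(0)$. Let $q_2$ be smooth and radial, positive for $\abs{x}<r$ and zero elsewhere. A chord at distance $b$ from the origin has length $2\sqrt{1-b^2}$, and $Mq_2$ vanishes on it exactly when $b\ge r$. Therefore $\mu(\{Mq_2=0\})=\Psi(r)/\Psi(0)=d$.

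For $\tau\in[0,1]$, the operator $A_{\tau q_2}$ has an orthonormal eigenbasis made of the functions $f_{l,j}^\tau(\abs{x})Y(x/\abs{x})$. Here $Y$ runs over a fixed real orthonormal basis of spherical harmonics on $\bS^{n-1}$, $l$ is the degree of $Y$, and $f_{l,j}^\tau$ is the $j$-th eigenfunction of the radial problem, with $(f_{l,j}^\tau)'(1)>0$. We enumerate the pairs $(Y,j)$ by $k\ge1$, so that the eigenvalues at $\tau=0$ are non-decreasing. We call $\phi_k^\tau$ the resulting functions and $l_k$ their degrees, and we take $\tau=0$ for $\phi_{1,k}$ and $\tau=1$ for $\phi_{2,k}$. The radial eigenvalues are simple, so the Feynman--Hellmann formula gives
\begin{equation}\label{FH}
\lambda_{2,k}-\lambda_{1,k}=\int_0^1\int_Bq_2\abs{\phi_k^\tau}^2dx\,d\tau=O(1).
\end{equation}
By \eqref{rellich} with $X=x$, we have
$$\norm{\psi_{i,k}}_{L^2(\Gamma)}^2=2\lambda_{i,k}-\int_B(2q_i+x\cdot\nabla q_i)\phi_{i,k}^2\,dx=2\lambda_{1,k}+O(1),\quad i=1,2 .$$
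Since $\psi_{1,k}$ and $\psi_{2,k}$ are positive multiples of the same harmonic, it follows that $\norm{\psi_{1,k}-\psi_{2,k}}_{L^2(\Gamma)}=O(\lambda_{1,k}^{-1/2})=O(k^{-1/n})$.

Let $K:=\{k,\ l_k\ge r\sqrt{\lambda_{1,k}}\}$. Take $r'<r$ and a real radial $\zeta\in\mathcal C_0^\infty(\{\abs{x}<r'\})$. For $k\in K$, we bound $\norm{\nabla(\zeta\phi_k^\tau)}^2$ from below by its angular part, and from above by means of the eigenvalue equation:
$$(r/r')^2\lambda_{1,k}\norm{\zeta\phi_k^\tau}^2\le\norm{\nabla(\zeta\phi_k^\tau)}^2\le\lambda_{1,k}\norm{\zeta\phi_k^\tau}^2+C .$$
So $\norm{\zeta\phi_k^\tau}\to0$ along $K$, uniformly in $\tau$. As $q_2$ is continuous and vanishes for $\abs{x}\ge r$, \eqref{FH} shows that $\lambda_{2,k}-\lambda_{1,k}\to0$ along $K$. Thus \eqref{new} holds.

Finally, we compute the density of $K$. For a given $Y$, the numbers $\sqrt{\lambda_{1,k}}$ are the positive zeros of the Bessel function of order $l+n/2-1$, all of which exceed $l$. Sturm's comparison theorem, applied on consecutive intervals of length $\sqrt T$, shows that the number of these zeros in $(0,T']$ is
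$$\frac1\pi\int_0^{T'}\Big(1-\frac{l^2}{t^2}\Big)_+^{1/2}dt+o(T)\quad\text{as }T\to\infty,$$
uniformly for $l,T'\le T$. The number of harmonics of degree $l$ is equivalent to $\varkappa\,l^{n-2}$ as $l\to\infty$, where $\varkappa=2/(n-2)!$. Taking $T'=\min(T,l/r)$ and summing over $l\le T$, we get
$$\#\{k\in K,\ \lambda_{1,k}\le T^2\}=\frac\varkappa\pi\int_0^T\int_{rt}^tl^{n-2}\Big(1-\frac{l^2}{t^2}\Big)^{1/2}dl\,dt+o(T^n)=\frac{\varkappa\,\Psi(r)}{n\pi}T^n+o(T^n).$$
With $T'=T$, the same computation counts all the $k$ such that $\lambda_{1,k}\le T^2$, and gives $\Psi(0)$ in place of $\Psi(r)$. Hence $K$ has density $d$. \qed

\appendix
\section{The operator $-\Delta+q$ for $q\in\cQ$}\label{app}

Let $q\in\cQ$. The domain $D(a_q)$ in \eqref{aq} contains $\mathcal C_0^\infty(\Omega)$, so it is dense in $L^2(\Omega)$. It is complete for the norm $(\norm{u}_{H^1(\Omega)}^2+\norm{\abs{q}^{1/2}u}^2)^{1/2}$. By \eqref{coer}, whose proof uses only \eqref{Q}, this norm is equivalent to $(a_q(u,u)+(2c_1+1)\norm{u}^2)^{1/2}$. Thus $a_q$ is closed and bounded from below, and it is the form of a unique self-adjoint operator $A_q$. The resolvent of $A_q$ is compact, since $D(a_q)\subset H_0^1(\Omega)$ embeds compactly in $L^2(\Omega)$.

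For an eigenfunction $\phi_k$, the Cauchy--Schwarz inequality gives $q\phi_k\in L^1(\Omega)$. So \eqref{psi} makes sense, and $\psi_k$ acts on $v\in\mathcal C_0^\infty(\R^n)$ by
$$v\mapsto\int_\Omega\big(\nabla\phi_k\cdot\nabla v+(q-\lambda_k)\phi_kv\big)dx .$$
This vanishes when $v\in\mathcal C_0^\infty(\Omega)$. If $\phi_k\in W^{2,1}(\Omega)$, it equals $\int_\Gamma(\partial_\nu\phi_k)v\,d\sigma$ by Green's formula.

Lastly, let $q\in L^p(\Omega,\R)$, with $p=n/2$ if $n\ge3$ and $p>1$ if $n=2$. Write $\abs{q}$ as the sum of a bounded function and of a function with small $L^p$-norm. The H\"older and Sobolev inequalities then give \eqref{Q} with $\abs{q}$ in place of $q_-$, for any prescribed $c_0>0$. Hence $q\in\cQ$ and $D(a_q)=H_0^1(\Omega)$. In the setting of \cite{BKMS,KS,P} one has $\phi_k\in W^{2,2n/(n+2)}(\Omega)$, so our $A_q$ and $\psi_k$ are the same as in those papers.

\end{document}
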